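# A direct proof of the Topological Inference Theorem for stratification learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Topological Inference Theorem of Bendich, Wang and Mukherjee uses an ε-sample of a space to decide whether a map between two local homology groups is an isomorphism. Its original proof rests on the stability theorem for persistence diagrams. We derive it instead from one chain of four inclusions. The argument weakens the feature-size hypothesis from ρ ≥ 3ε to ρ > 2ε, and it recovers the dimensions of the kernel and cokernel. We also show that the theorem needs the sample to lie on the space, a fact the original proof does not use.

## 1. Statement and background

### Setting

Fix $p,q\in\mathbb R^N$ and $r>0$. Let $B=B_r(p)$ be the closed ball, and let $L=B_r(p)\cap B_r(q)$. For a compact set $A\subset\mathbb R^N$, put

$$A_\alpha=\{x: d(x,A)\le\alpha\},\qquad h_C(A)=H(A\cap C,\ A\cap\partial C)\quad (C=B,L).$$

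Homology has coefficients in $\mathbb Z/2$ and is summed over all degrees. The *intersection map* $\varphi^A:h_B(A)\to h_L(A)$ of [1] is defined by

$$h_B(A)\longrightarrow H\big(A\cap B,\ (A\cap B)\setminus\operatorname{int}L\big)\xleftarrow{\ \cong\ }h_L(A).$$

Both arrows are induced by inclusions, and the second is an excision. Hence $\varphi$ commutes with the maps induced by any inclusion $A\subseteq A'$.

Let $X$ be compact. Its *feature size* $\rho=\rho(p,q,r)$ is the least positive critical value of the two modules $\alpha\mapsto h_C(X_\alpha)$, which are assumed tame. As in [1], we use it in the following form:

$$h_C(X)\to h_C(X_\alpha)\ \text{ is an isomorphism for } 0\le\alpha<\rho \text{ and } C=B,L. \tag{R}$$

Appendix B comments on these conventions.

Throughout, $F(A)$ denotes either $\ker\varphi^A$ or $\operatorname{cok}\varphi^A$. For a finite set $U$, let $D_F$ be the persistence diagram of $\alpha\mapsto F(U_\alpha)$. We need only the property that defines it:

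$$\#\{\text{points of }D_F\text{ with birth}\le a\text{ and death}>b\}=\operatorname{rank}\big(F(U_a)\to F(U_b)\big). \tag{1}$$

The *window* $D_F(a,b)$ is the multiset of points with birth $\le a$ and death $\ge b$.

An *ε-sample from $X$* is a finite set $U\subseteq X$ with Hausdorff distance $d_H(U,X)\le\varepsilon$, where $\varepsilon>0$.

### Previous results

**Topological Inference Theorem** ([1, Theorem 3.2]). *Let $U$ be an ε-sample from $X$, and suppose $\rho\ge3\varepsilon$. Then $\varphi^X$ is an isomorphism if and only if $D_{\ker}(\varepsilon,2\varepsilon)$ and $D_{\rm cok}(\varepsilon,2\varepsilon)$ are both empty.*

The work later appeared as [2]. All statements about its constants and proofs below refer to the arXiv text [1].

The proof in [1] interleaves the kernel and cokernel modules of $X$ and $U$, and applies the algebraic stability theorem [3] to match their diagrams. It then locates the points of the diagrams of $X$ and follows them through the matching. I know of no earlier proof of this theorem that avoids stability.

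Our tool is the classical sandwich argument for ordinary homology, due to Chazal and Lieutier [4] and to Cohen-Steiner, Edelsbrunner and Harer [5]. Chazal and Oudot [6] state it as a lemma, and Mileyko [7] uses it for local homology groups. Keeping the two one-sided Hausdorff distances separate is also known; see [8]. The observation here is that the argument applies directly to $\ker\varphi$ and $\operatorname{cok}\varphi$.

### What is new

**Theorem 1.** *Let $U$ be an ε-sample from $X$, and suppose $\rho>2\varepsilon$. Then*

$$\#D_{\ker}(\varepsilon,2\varepsilon)=\dim\ker\varphi^X,\qquad \#D_{\rm cok}(\varepsilon,2\varepsilon)=\dim\operatorname{cok}\varphi^X.$$

*In particular, the Topological Inference Theorem holds.*

The proof, in Section 2, uses no stability theorem, no bottleneck distance and no diagram of $X$.

One boundary coincidence is treated separately in Appendix A: the case where $d_H(U,X)$ is exactly $\varepsilon$ and a class might die at exactly $2\varepsilon$. An arbitrarily small increase in $\varepsilon$ avoids this case. We include it so that the statement of [1] is proved with all its non-strict inequalities.

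In [1], samples are drawn from the space, and noisy data is left to future work. However, the proof there uses only $d_H(U,X)\le\varepsilon$, so the theorem could be read as allowing $U\not\subseteq X$. Section 3 shows that this reading is false, and that no other test can repair it. Section 4 deduces the probabilistic form of the theorem.

## 2. The proof

**Lemma 2.** *Suppose $X\subseteq U_e$ and $U\subseteq X_\delta$. If $e\le a$ and $a+e+\delta\le b<\rho-\delta$, then the map $F(U_a)\to F(U_b)$ has rank $\dim F(X)$.*

*Proof.* Since $\varphi$ commutes with inclusions, each inclusion $A\subseteq A'$ induces a map $F(A)\to F(A')$, compatibly with composition. By (R), the map $F(X_\alpha)\to F(X_\beta)$ is an isomorphism for $0\le\alpha\le\beta<\rho$.

The triangle inequality gives

$$X\subseteq U_a\subseteq X_{a+\delta}\subseteq U_b\subseteq X_{b+\delta},$$

and therefore maps

$$F(X)\xrightarrow{\,i\,}F(U_a)\xrightarrow{\,j\,}F(X_{a+\delta})\xrightarrow{\,k\,}F(U_b)\xrightarrow{\,l\,}F(X_{b+\delta}).$$

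Since $ji$ is an isomorphism, $j$ is surjective. Since $lk$ is an isomorphism, $k$ is injective. So the image of $kj$ is isomorphic to $F(X_{a+\delta})\cong F(X)$. ∎

*Proof of Theorem 1.* Apply Lemma 2 with $\delta=0$, $e=d_H(U,X)$ and $a=\varepsilon$. By (1), for every $b\in[\varepsilon+e,\,2\varepsilon]$, exactly $\dim F(X)$ points of $D_F$ have birth $\le\varepsilon$ and death $>b$.

If $e<\varepsilon$, letting $b$ increase to $2\varepsilon$ gives the theorem. If $e=\varepsilon$, take $b=2\varepsilon$. This counts every point of the window except those with death exactly $2\varepsilon$, and Appendix A shows that there are none. ∎

## 3. Samples that do not lie on the space

Suppose now only that $d_H(U,X)\le\varepsilon$. Two statements remain true.

- If $\rho>4\varepsilon$, then Lemma 2 with $e=\delta=\varepsilon$ shows that $F(U_\varepsilon)\to F(U_{3\varepsilon})$ has rank $\dim F(X)$. These are the usual constants for ordinary homology [4–6].
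- If $\rho\ge3\varepsilon$, then empty windows still imply that $\varphi^X$ is an isomorphism. Indeed, for $\varepsilon\le b<2\varepsilon$, the isomorphism $F(X)\to F(X_{b+\varepsilon})$ factors through $F(U_\varepsilon)\to F(U_b)$. So $\#D_F(\varepsilon,2\varepsilon)\ge\dim F(X)$.

The converse of the second statement fails, and the constant 4 in the first cannot be lowered. The following example adapts the comparison of a U-shape with an O-shape, which I recall from Chazal and Lieutier's work on weak feature size.

**Proposition 3.** *Let $0<\kappa<4$. There are $p,q,r,\varepsilon$, a finite set $U\subset\mathbb R^2$, and finite plane graphs $Y$ and $Z$ such that:*

1. *both graphs are within Hausdorff distance $\varepsilon$ of $U$;*
2. *both have feature size at least $\kappa\varepsilon$;*
3. *$\varphi^Y$ is an isomorphism and $\varphi^Z$ is not.*

*Proof.* Take $p=(0,0)$, $q=(16,0)$, $r=10$ and $\varepsilon=2/\kappa>1/2$. Let $\ell=[-30,30]\times\{0\}$, and put

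$$Y=\ell\cup\big(\{\pm1\}\times[0,4]\big),\qquad Z=\ell\cup\partial\big([-2,2]\times[0,4]\big).$$

Both graphs are within Hausdorff distance $1/2$ of

$$S=\ell\cup\big(\{\pm\tfrac32\}\times[0,4]\big)\cup\{(\pm\tfrac12,4)\}.$$

Let $U$ be a finite $(\varepsilon-\frac12)$-dense subset of $S$ containing $p$ and $q$. This gives property 1.

Let $0\le\alpha<2$. Both $Y_\alpha$ and $Z_\alpha$ agree with $\ell_\alpha$ outside the box $[-4,4]\times[-2,6]$. This box lies in $\operatorname{int}B$ and misses $L$. So each offset meets each of $\partial B$ and $\partial L$ in two disjoint arcs (two points when $\alpha=0$). In particular, $h_L(Y_\alpha)$ and $h_L(Z_\alpha)$ both have basis $[\ell\cap L]$.

The set $Y_\alpha\cap B$ deformation retracts vertically onto $\ell\cap B$. Hence $h_B(Y_\alpha)$ has basis $[\ell\cap B]$.

The set $Z_\alpha\cap B$ is connected and has exactly one hole, the open square $(\alpha-2,2-\alpha)\times(\alpha,4-\alpha)$. Hence $h_B(Z_\alpha)$ has a basis consisting of $[\ell\cap B]$ and the square loop of $Z$.

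These bases do not depend on $\alpha$, so both feature sizes are at least $2=\kappa\varepsilon$. Finally, $\varphi$ sends $[\ell\cap B]$ to $[\ell\cap L]$ and sends the loop to zero. ∎

Taking $\kappa=3$ shows that no test based on $U$ can decide the isomorphism question from $d_H(U,X)\le\varepsilon$ and $\rho\ge3\varepsilon$ alone.

The step that fails in [1] is the claim that a point in the window must be matched to a point on the vertical axis of a diagram of $X$. It may instead be matched to the diagonal. For example, $(\varepsilon,2\varepsilon)$ is at distance only $\varepsilon/2$ from the diagonal.

## 4. Random samples

The covering argument of Niyogi, Smale and Weinberger [9] gives the probabilistic form of Theorem 1.

**Corollary 4.** *Let $\rho=\min\{\rho(p,q,r),\rho(q,p,r)\}$, $0<s<\rho/6$ and $0<\xi<1$. Let $\mu$ be a probability measure on $X$ with $v=\inf_{x\in X}\mu(B_s(x))>0$. Let $U$ consist of*

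$$n\ge\frac1v\Big(\log\frac1v+\log\frac1\xi\Big)$$

*independent draws from $\mu$. Then, with probability greater than $1-\xi$, the test of Theorem 1 is correct for both $(p,q)$ and $(q,p)$, for every $\varepsilon\in(3s,\rho/2)$.*

*Proof.* Choose a maximal disjoint family of closed $s$-balls centred on $X$. It has at most $1/v$ members, and every point of $X$ is within $2s$ of a centre. The probability that some ball misses $U$ is at most

$$v^{-1}(1-v)^n<v^{-1}\exp(-nv)\le\xi.$$

If no ball misses $U$, then $d_H(U,X)\le3s<\varepsilon$, and Theorem 1 applies. ∎

When $\mu$ is normalized volume and $s=\rho/24$, this is the bound of [1, Theorem 4.1]. The corollary does not depend on Appendix A.

## Appendix A. The boundary case

**Proposition 5.** *Under the hypotheses of Theorem 1, an element of $F(U_\varepsilon)$ that vanishes in $F(U_{2\varepsilon})$ already vanishes in $F(U_t)$ for some $t<2\varepsilon$. Thus no point of the window has death exactly $2\varepsilon$.*

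We use the nerve theorem in the following form [10]. The union of finitely many closed convex sets in $\mathbb R^N$ has the homology of their nerve, naturally with respect to enlarging the sets and adding new ones.

*Proof.* **Reduction.** The map $k$ in Lemma 2 is injective, so the element vanishes in $F(X_\varepsilon)$. It is therefore represented by a class $z\in h_C(U_\varepsilon)$ that vanishes in $h_C(X_\varepsilon)$.

For kernels this is immediate, with $C=B$. For cokernels, take $C=L$ and correct a representative by an element of $\operatorname{im}\varphi^{U_\varepsilon}$. This is possible because $h_B(U_\varepsilon)\to h_B(X_\varepsilon)$ is onto, by (R). It now suffices to show that $z$ vanishes in $h_C(U_t)$ for some $t<2\varepsilon$.

If $\operatorname{int}C$ is empty, then $h_C=0$. Suppose next that $\emptyset\ne\operatorname{int}C\subseteq X_{2\varepsilon}$. By (R), the map $h_C(X)\to H(C,\partial C)$ is nonzero. Radial projection shows that it would be zero if $X$ missed an interior point of $C$. So $C\subseteq X\subseteq U_\varepsilon$, which gives $z=0$.

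We may therefore fix $w\in\operatorname{int}C$ with $d(w,X)>2\varepsilon$.

**Nerves.** Let $Q=\{p\}$ if $C=B$, and $Q=\{p,q\}$ if $C=L$. Regard $Q$ as a set of labels disjoint from $X$. For $c\in Q$, put

$$E_c=\{x:|x-c|\ge r\}\cup\{\infty\}.$$

Inversion about $w$ turns each $E_c$ into a round ball. It does the same for each ball of radius at most $2\varepsilon$ centred on $X$. Below, *segments* are taken in the inverted picture, while distances and midpoints refer to the original one.

The union $E=\bigcup_cE_c$ is contractible. So excision gives $h_C(A)\cong\tilde H(A\cup E)$ whenever $A$ is a finite union of closed balls.

For $A=U$ or $X$, and $0<\alpha\le2\varepsilon$, let $K(A,\alpha)$ be the nerve of the sets $E_c$ together with the *open* α-balls centred on $A$. Call a common point of the sets of a simplex a *witness* for it. Apply the nerve theorem to finite subsets of $A$ and closed balls of radius $\beta<\alpha$, and pass to the direct limit. This gives a natural isomorphism

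$$\tilde H(K(A,\alpha))\cong\varinjlim_{\beta<\alpha}h_C(A_\beta). \tag{2}$$

By (R), it follows that

$$H\big(K(X,\gamma),K(X,\varepsilon)\big)=0\qquad(\varepsilon<\gamma<2\varepsilon). \tag{3}$$

For $x\in\mathbb R^N$, let $\Delta_x$ be the full simplex whose vertices are

- the labels $c\in Q$ with $x\in E_c$, and
- the points $u\in U$ for which some $y\in X$ satisfies $|x-y|\le\varepsilon$ and $|y-u|\le\varepsilon$.

Put $M=K(U,2\varepsilon)$ and $M'=M\cup\bigcup_x\Delta_x$. Let $\pi$ send each point of $X$ to a nearest point of $U$, and let it fix the labels. For $\gamma>\varepsilon$ close enough to $\varepsilon$, this is a simplicial map of pairs

$$\pi:\big(K(X,\gamma),K(X,\varepsilon)\big)\to(M',M).$$

Indeed, $\pi K(X,\varepsilon)\subseteq M$ by the triangle inequality. Also, $U\cup Q$ has only finitely many subsets. If one of them lies in $\pi K(X,\gamma)$ for every $\gamma>\varepsilon$, then compactness of $X$ places it in some $\Delta_x$.

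**Claim: $H(M',M)=0$.** Let $\tau\in\Delta_x\setminus M$. The point $x$ lies in all the closed $2\varepsilon$-balls and sets $E_c$ indexed by $\tau$. If a second point did too, strict convexity would give a witness for $\tau\in M$ on the segment between them. So $\tau$ determines $x$, and the relative chain complex splits:

$$H(M',M)=\bigoplus_xH(\Delta_x,\Delta_x\cap M). \tag{4}$$

Fix $x$. For $\tau\in\Delta_x\cap M$, join $x$ by a segment to a witness for $\tau$. Every point of this segment, except possibly $x$, is again a witness. There are two cases.

*Case 1: some vertex $u\in U$ of $\Delta_x$ has $|x-u|<2\varepsilon$.* Points of the segment near $x$ then witness $\tau\cup\{u\}$. So $\Delta_x\cap M$ is a cone with apex $u$, and the summand in (4) vanishes.

*Case 2: every vertex $u\in U$ of $\Delta_x$ has $|x-u|=2\varepsilon$.* The point $y$ in the definition of $\Delta_x$ must then be the midpoint $m(u)=(x+u)/2$, so $m(u)\in X$. The point $\pi(m(u))$ is a vertex of $\Delta_x$ with the same $y$. Hence $\pi(m(u))=u$. Extend $m$ by fixing the labels.

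The map $m$ sends $\Delta_x$ into $K(X,\gamma)$, with witness $x$. It also sends $\Delta_x\cap M$ into $K(X,\varepsilon)$. To see this, note that the ε-ball about $m(u)$ is internally tangent at $x$ to the $2\varepsilon$-ball about $u$. A segment from $x$ to an interior point of the larger ball therefore enters the interior of the smaller ball at once.

Thus the inclusion $(\Delta_x,\Delta_x\cap M)\to(M',M)$ equals $\pi m$ and factors through the pair in (3). It induces zero on homology. By (4) it also induces an injection, so the summand vanishes. This proves the claim.

**Conclusion.** By (2), the class $z$ gives a class of $K(U,\gamma)$ that vanishes in $K(X,\gamma)$. Since $\pi$ fixes $K(U,\gamma)$, this class vanishes in $M'$. By the claim, it vanishes in $M$. By (2) again, $z$ vanishes in $h_C(U_t)$ for some $t<2\varepsilon$. ∎

## Appendix B. Conventions

The paper [1] uses singular homology, and takes for granted both the excision defining $\varphi^X$ and property (R). Our proofs hold verbatim under those conventions. For wild sets, singular homology and the definition of a critical value need care [11].

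With Čech homology, both properties hold without further assumptions on $X$. Čech homology satisfies excision for all compact pairs and commutes with decreasing intersections of compact pairs [12, Chapter X]. It agrees with singular homology on triangulable pairs, so the diagrams of $U$ are unchanged.

To check (R), put $V_\alpha=h_C(X_\alpha)$. At a regular value $a$ in the sense of [1], the map $V_{a-t}\to V_{a+t}$ is an isomorphism for all small $t>0$. The spaces $V_{a-t}$ then inject into the finite-dimensional space $V_a$. So the module is constant just below $a$, and hence also just above $a$. The identity $V_a=\varprojlim_{\beta>a}V_\beta$ extends this constancy to $a$ itself. The module is thus locally constant, and so constant, on $(0,\rho)$. The same identity at $a=0$ gives (R).
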